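\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathbb N}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Wf}{\mathsf{Wf}}
\newcommand{\nPhi}{\overline{\Phi}}

\title{The expressive power of coinductive control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
North and P\'eroux proposed to specify data types as terminal $C$-initial algebras, where $C$ is a coalgebra, and asked when these exist. We prove that they always do, and we compute them for polynomial functors. Those with an injective structure map are exactly the types of trees whose infinite paths satisfy a prefix-independent condition. In particular, every nested inductive--coinductive type is specified by a single universal property, in which $C$ is the type obtained by exchanging $\mu$ and $\nu$. For finite signatures with constants, we also determine how small $C$ can be.
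\end{abstract}

\section{Introduction}

The categorical semantics of programming offers two basic ways to turn an endofunctor $F$ into a data type: its initial algebra $\mu F$ and its terminal coalgebra $\nu F$. Many types need both. For instance, stream processors form the type $\nu X.\mu Y.(B\times X+Y^A)$ \cite{GHP09}. Such a \emph{nested} type is specified by a stack of universal properties, one for each binder.

A third way comes from Sweedler's measurings \cite{Swe69}. North and P\'eroux \cite{NP23} showed that the algebras of a suitable lax monoidal endofunctor are enriched in its coalgebras. Given a coalgebra $C$, they call an algebra \emph{$C$-initial} if it has exactly one measuring by $C$ into each algebra, and they propose the terminal $C$-initial algebra $T_C$ as a generalized W-type. For $\id+1$ they obtain $\N$ and its finite truncations in this way. They leave open when $T_C$ exists and what it is in general. The sequels \cite{MNP24,MNP25} give further examples, such as lists and trees of bounded size, and show that every preinitial algebra is $C$-initial for its dual coalgebra $C$. We know of no general existence theorem or description.

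We answer both questions, and find that the method reaches well beyond truncated inductive types.
\begin{itemize}
\item The algebra $T_C$ always exists (Theorem~\ref{thm:exist}). For polynomial functors and inhabited $C$, it is an explicit quotient of a \emph{path type}, the type of trees whose infinite paths all satisfy a given prefix-independent condition (Theorem~\ref{thm:formula}).
\item Our main result (Theorem~\ref{thm:main}) is a classification. An algebra of a polynomial functor with injective structure map has the form $T_C$ if and only if it is a path type.
\item Every nested type, of any alternation depth, has the form $T_C$. One can take for $C$ the type with $\mu$ and $\nu$ exchanged (adding a constant if necessary), or a set of streams of natural numbers (Theorem~\ref{thm:nested}).
\item Over a finite signature with constants, the least size of $C$ for a nested type is finite if the type is inductive, is $\aleph_0$ if it is not but can be written as $\nu X.\mu Y$, and is the dominating number $\mathfrak d$ otherwise (Corollary~\ref{cor:size}).
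\end{itemize}
A polynomial functor may have many lax monoidal structures, or none. We therefore work with a notion of \emph{control} that covers all such structures at once and applies to every polynomial functor. The types it specifies are still components of terminal $C$-initial algebras in the original sense (Proposition~\ref{prop:conservative}).

Section~\ref{sec:example} shows these phenomena for binary trees, where the definitions of \cite{NP23} apply unchanged. The general theory is in Section~\ref{sec:general}, with the longer proofs in the appendix.

We close the introduction with the earlier ideas that we use. The description of nested types by parity conditions on paths is due to Santocanale \cite{San02}; see also \cite{Hyv19}. Our recognition theorem is modelled on the theory of recursive and well-founded coalgebras \cite{Tay99,AMM20}. Recursion along a distributive law is familiar from adjoint folds \cite{HWG15}, and our pairings are residual interaction laws in the sense of \cite{KRU20}. Negation exchanges $\mu$ and $\nu$ in linear logic and its orthogonality models \cite{BDS16,EJ21}; here the exchange arises from a universal property among ordinary algebras. Finally, relative fixed points \cite{SMK25} also specify fixed points other than $\mu F$ and $\nu F$, but every fixed point arises in that way, whereas control singles out the path types.

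\section{Illustrative example: \texorpdfstring{$1+\id\times\id$}{1 + id x id}}\label{sec:example}

In this section $FX=1+X\times X$ on $\Set$. Its lax symmetric monoidal structure sends $((x,x'),(y,y'))$ to $((x,y),(x',y'))$, and sends every other pair to the point of $1$.

\subsection{Preliminaries}

An algebra is a set with a constant $\bot$ and a binary operation $\langle-,-\rangle$. We identify a binary tree with the set of addresses of its inner nodes, a prefix-closed subset of $\{l,r\}^*$. Then $\nu F$ consists of all trees and $\mu F$ of the finite ones. A \emph{path} of a tree is an infinite word whose prefixes all belong to the tree.

Reading $l$ as ``first child'' and $r$ as ``next sibling'', we find two more types inside $\nu F$:
\[
\Fin=\nu X.\mu Y.(1+X\times Y),\qquad \Wf=\mu X.\nu Y.(1+X\times Y).
\]
The first consists of the finitely branching rose trees of arbitrary depth. The second consists of the well-founded rose trees with countable branching. A binary tree is in $\Fin$ when each of its paths contains infinitely many $l$'s, and in $\Wf$ when each contains finitely many. Both types are subalgebras and subcoalgebras of $\nu F$.

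\subsection{Measuring by intersection}

Let $C$ be a set of trees closed under subtrees. A measuring from $A$ to $B$ by $C$ is a function $\phi\colon C\times A\to B$ with
\[
\phi(c,\bot)=\bot,\qquad \phi(\bot,\langle a,a'\rangle)=\bot,\qquad
\phi(\langle c,c'\rangle,\langle a,a'\rangle)=\langle\phi(c,a),\phi(c',a')\rangle .
\]
When $A$ and $B$ consist of trees, these are the equations for the intersection $c\cap a$.

\begin{example}
Take $C=\Wf$ and $A=\Fin$. The trees $c$ and $a$ have no common path, so $c\cap a$ is finite by K\H onig's lemma. By induction on its size, the equations have exactly one solution in any algebra $B$, namely the value of $c\cap a$ in $B$. Thus $\Fin$ is $\Wf$-initial, although it contains infinite trees.
\end{example}

\subsection{Exchanging \texorpdfstring{$\mu$ and $\nu$}{mu and nu}}

The algebra $\Fin$ is in fact the terminal $\Wf$-initial algebra, for two reasons. It cannot be enlarged: a tree outside $\Fin$ has a path with finitely many $l$'s, the prefixes of this path form a tree in $\Wf$, and the intersection is infinite. It cannot be collapsed: distinct trees are told apart by intersecting with a finite tree. Theorem~\ref{thm:formula} shows that there is nothing else to check. The same reasoning gives the following table, all of whose entries follow from Proposition~\ref{prop:matching} and Theorem~\ref{thm:dual}.
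\[
\begin{array}{c||c|c|c|c|c}
C & \text{trees of height}\le n & \nu F & \mu F & \Wf & \Fin\\ \hline
T_C & \text{trees truncated at height } n & \mu F & \nu F & \Fin & \Wf
\end{array}
\]
The first two columns resemble the calculations of \cite{NP23}. In the last three, $T_C$ is not a quotient of the initial algebra.

\section{General theory}\label{sec:general}

Fix a locally presentable, closed symmetric monoidal category $\C$ and accessible endofunctors $F$ and $G$. The category $\Alg_F$ is locally presentable, and its forgetful functor is a right adjoint \cite[Cor.~2.75]{AR94}. We write $\iota$ for the structure map of $\mu G$, which is invertible by Lambek's lemma.

\subsection{Controls and measurings}

\begin{definition}[Control, cf.\ {\cite[Defs.~18 and 35]{NP23}}]
A \emph{control} of $F$ with \emph{target} $G$ is an object $C$ with a natural transformation $\gamma_Y\colon C\otimes FY\to G(C\otimes Y)$. A \emph{measuring} from an $F$-algebra $(A,\alpha)$ to a $G$-algebra $(B,\beta)$ is a map $\phi\colon C\otimes A\to B$ with
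\[
\phi\circ(C\otimes\alpha)=\beta\circ G\phi\circ\gamma_A .
\]
The algebra $A$ is \emph{$C$-initial} if it has exactly one measuring to each $G$-algebra. We write $T_C$ for a terminal object of the full subcategory of $\Alg_F$ on the $C$-initial algebras.
\end{definition}

\begin{example}
A \emph{pairing} is a natural transformation $\lambda\colon HX\otimes FY\to G(X\otimes Y)$, where $H$ is another accessible endofunctor. It makes every $H$-coalgebra $(C,\chi)$ into a control, with $\gamma_Y=\lambda\circ(\chi\otimes FY)$. When $H=F=G$ and $\lambda$ is a lax symmetric monoidal structure, we recover the definitions of \cite{NP23}.
\end{example}

Conversely, every pairing fits into that original setting.

\begin{proposition}[Proof in Appendix~\ref{app:conservative}]\label{prop:conservative}
Let $\lambda$ be a pairing and $C$ an $H$-coalgebra. There are a closed symmetric monoidal structure on $\Set\times\C^3$, a lax symmetric monoidal structure on $\widetilde F=\id\times H\times F\times G$, and an $\widetilde F$-coalgebra $\widetilde C$ such that $T_C$ is the third component of the terminal $\widetilde C$-initial algebra.
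\end{proposition}

As in \cite{NP23}, the internal hom from $C$ to a $G$-algebra $B$ is an $F$-algebra $[C,B]$, the \emph{convolution algebra}. Its structure map is the transpose of $\beta\circ G(\ev)\circ\gamma$. By naturality of $\gamma$, transposition identifies measurings $C\otimes A\to B$ with homomorphisms $A\to[C,B]$. We put $C^*=[C,\mu G]$.

\subsection{Existence}

\begin{theorem}\label{thm:exist}
For every control $C$, the algebra $T_C$ exists. It is the largest $C$-initial subalgebra of $C^*$.
\end{theorem}

\begin{proof}
An algebra $A$ is $C$-initial when $\Alg_F(A,[C,B])$ is a singleton for all $B$. Hence coproducts of $C$-initial algebras are $C$-initial.

Next, suppose that $A$ is $C$-initial, that $A\to A'$ is an epimorphism of algebras, and that there is a homomorphism $A'\to C^*$. Then $A'$ is $C$-initial. Indeed, it maps to each $[C,B]$ through $C^*\to[C,B]$, and $\Alg_F(A',[C,B])$ injects into $\Alg_F(A,[C,B])$.

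The category $\Alg_F$ is wellpowered and has (strong epi, mono) factorizations \cite[1.56 and 1.61]{AR94}. Take the coproduct of a representative set of $C$-initial subalgebras of $C^*$, and let $T$ be its image in $C^*$. By the two observations, $T$ is $C$-initial, so it is the largest such subalgebra. If $A$ is $C$-initial, the image of the unique homomorphism $A\to C^*$ is $C$-initial and so lies in $T$. This gives a homomorphism $A\to T$, which is unique because $T\to C^*$ is monic.
\end{proof}

\subsection{Recognizing \texorpdfstring{$C$}{C}-initial algebras}

In a topos, being $C$-initial can be tested without quantifying over all algebras.

\begin{theorem}[Proof in Appendix~\ref{app:recognition}]\label{thm:recognition}
Suppose that $\C$ is a Grothendieck topos and that $G$ preserves pullbacks along monomorphisms. Then $(A,\alpha)$ is $C$-initial if and only if there is a measuring $C\otimes A\to\mu G$ and $C\otimes\alpha$ is an epimorphism.
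\end{theorem}

\begin{corollary}\label{cor:gfp}
Suppose moreover that $\otimes$ is the cartesian product and that $C\to1$ is epic. Then $(A,\alpha)$ is $C$-initial if and only if $\alpha$ is epic and there is a homomorphism $A\to C^*$. Thus $T_C$ is the greatest fixed point of the operator $S\mapsto\operatorname{im}(FS\to FC^*\to C^*)$ on subobjects of $C^*$.
\end{corollary}

\begin{proof}
The map $C\times\alpha$ is the pullback of $\alpha$ along the epimorphism $C\times A\to A$, so one is epic if and only if the other is. The fixed points of the operator are the subalgebras with epic structure map. Now apply Theorem~\ref{thm:exist}.
\end{proof}

\subsection{Polynomial functors and path types}

From now on $\C=\Set^I$ with its cartesian structure, for a set $I$ of \emph{sorts}. All maps preserve sorts, and $c$ and $y$ have the same sort in any pair $(c,y)$. A \emph{signature} is a sorted set $S$ of \emph{shapes}, with a sorted set $P_s$ of \emph{positions} for each shape $s$. A shape without positions is a \emph{constant}. The associated \emph{polynomial functor} is
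\[
FX=\{\,s(x)\mid s\in S,\ x\colon P_s\to X\,\},
\]
where $s(x)$ has the sort of $s$. It is accessible and preserves pullbacks.

An \emph{edge} is a pair $(s,p)$ with $p\in P_s$. A \emph{path} is an infinite sequence of edges $(s_n,p_n)$ in which $s_{n+1}$ has the sort of $p_n$. The elements of $\nu F$ are the possibly infinite trees over the signature. The paths \emph{of} a tree are those that can be read from its root, and $\mu F\subseteq\nu F$ consists of the trees without paths, which we call \emph{well-founded}.

\begin{definition}[Path type]
A set $\Phi$ of paths is \emph{prefix-independent} if a path $e_0e_1\dots$ lies in $\Phi$ exactly when $e_1e_2\dots$ does. Its \emph{path type} $W_\Phi\subseteq\nu F$ consists of the trees all of whose paths lie in $\Phi$. We write $\nPhi$ for the complementary set of paths.
\end{definition}

A tree lies in $W_\Phi$ if and only if all its children do. So $W_\Phi$ is an algebra with bijective structure map, and hence also a coalgebra. The extreme cases are $\mu F$ and $\nu F$.

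Let $F$ and $G$ be polynomial. By the Yoneda lemma, a control assigns an element of $G(C\times P_s)$ to each \emph{state} $c\in C$ and each shape $s$ of the same sort. This element consists of a shape $o$ of $G$ and, for each position $q$ of $o$, a state $c_q$ and a position $p_q\in P_s$. Thus controls are top-down tree transducers. They are also the coalgebras of the functor $(HX)_i=\prod_{s\in S_i}G(X\times P_s)_i$ (cf.\ \cite{NS23}), which has an evident pairing, so Proposition~\ref{prop:conservative} applies to all of them. A control is \emph{inhabited} if it has a state of every sort.

If $\sigma\colon A\to FA$ is a coalgebra, then $\gamma_A\circ(C\times\sigma)$ makes $C\times A$ a $G$-coalgebra, functorially in $A$. We write $(c,t)\mapsto c\cdot t$ for the resulting homomorphism $C\times\nu F\to\nu G$. In the notation above,
\begin{equation}\label{eq:action}
c\cdot s\big((t_p)_p\big)=o\big((c_q\cdot t_{p_q})_q\big).
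\end{equation}
Write $c\xrightarrow{(s,p)}c'$ if $(c',p)=(c_q,p_q)$ for some $q$. A path $e_0e_1\dots$ is \emph{followed} from $c$ if there is an infinite run $c\xrightarrow{e_0}c_1\xrightarrow{e_1}\cdots$. By \eqref{eq:action},
\begin{equation}\label{eq:wf}
c\cdot t\in\mu G\iff\text{no path of $t$ is followed from $c$.}
\end{equation}
Let $\Phi_C$ be the set of paths no tail of which is followed from any state. A path counts as one of its own tails. Tails of followed paths are followed, so $\Phi_C$ is prefix-independent.

\begin{theorem}\label{thm:formula}
Let $F$ and $G$ be polynomial and let $C$ be an inhabited control. Then
\[
T_C\cong W_{\Phi_C}/{\sim},\qquad\text{where $t\sim t'$ if $c\cdot t=c\cdot t'$ for all states $c$.}
\]
\end{theorem}

\begin{proof}
Put $W=W_{\Phi_C}$. The tails of the paths of a tree are the paths of its subtrees. So by \eqref{eq:wf}, $t\in W$ if and only if $c\cdot t'\in\mu G$ for all subtrees $t'$ of $t$ and all states $c$ of the sort of $t'$. In particular $(c,t)\mapsto c\cdot t$ is a map $C\times W\to\mu G$, and it is a measuring by \eqref{eq:action}. By Corollary~\ref{cor:gfp}, $W$ is $C$-initial. Hence the homomorphism $W\to C^*$, $t\mapsto(c\mapsto c\cdot t)$, lands in $T=T_C$. Its kernel is $\sim$, so it remains to show that it is onto $T$.

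The structure map $\alpha$ of $T$ is surjective by Corollary~\ref{cor:gfp}. Choose a section $\sigma\colon T\to FT$, and let $u\colon(T,\sigma)\to\nu F$ be the unique coalgebra homomorphism. The inclusion $T\subseteq C^*$ corresponds to the measuring $\phi(c,a)=a(c)$, and
\[
\phi=\phi\circ(C\times\alpha)\circ(C\times\sigma)=\iota\circ G\phi\circ\gamma_T\circ(C\times\sigma).
\]
So $\phi$ is a coalgebra homomorphism $C\times T\to\mu G\subseteq\nu G$. The map $(c,a)\mapsto c\cdot u(a)$ is also a coalgebra homomorphism into $\nu G$. Therefore $a(c)=c\cdot u(a)$ for all $c$ and $a$, and these trees are well-founded. The image of $u$ is closed under subtrees, so $u(a)\in W$. Thus $a$ is the image of the element $u(a)$ of $W$.
\end{proof}

\subsection{Duality and classification}

Choose a constant $\bot$ of each sort, adjoining it to the signature if necessary, and call the resulting functor $F_\bot$. If $F$ already has a constant of each sort, we take $F_\bot=F$. The two functors have the same paths.

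\begin{definition}[Matching]
The \emph{matching} pairing $F_\bot X\times FY\to F_\bot(X\times Y)$ sends $(s(x),s(y))$ to $s((x_p,y_p)_p)$, and sends a pair with different shapes to $\bot$.
\end{definition}

For $\id+1$ and $1+\id\times\id$, this is the lax monoidal structure used in \cite{NP23} and in Section~\ref{sec:example}. Throughout this subsection, $F_\bot$-coalgebras are regarded as controls by matching.

A \emph{word} of a tree is a sequence $e_0\dots e_{n-1}s$ such that the edges $e_0,\dots,e_{n-1}$ lead from the root to a node of shape $s\neq\bot$. A tree $t$ of a given sort is determined by its set of words $L(t)$. The \emph{comb} of a path is the tree that follows that path and has $\bot$ for all other children. It has no other path. In the same way, every word is a word of a finite-height comb.

\begin{proposition}\label{prop:matching}
Let $C\subseteq\nu F_\bot$ be an inhabited subcoalgebra and put $L(C)=\bigcup_{c\in C}L(c)$. Then $\Phi_C$ consists of the paths no tail of which is a path of a tree in $C$. The algebra $T_C$ is the quotient of $W_{\Phi_C}$ that identifies trees of the same sort having the same words in $L(C)$.
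\end{proposition}

\begin{proof}
We have $c\xrightarrow{(s,p)}c'$ exactly when $c$ has root $s$ and $c'$ is its child at $p$. So the paths followed from $c$ are the paths of $c$. Induction on the length of words gives $L(c\cdot t)=L(c)\cap L(t)$. Now apply Theorem~\ref{thm:formula}.
\end{proof}

\begin{example}
For $\id+1$ we obtain a complete list. If $C=\{0,\dots,n\}$, then $T_C$ is the truncation of $\N$ at $n$, as found in \cite{NP23}. If $C=\N$, then $T_C$ is the algebra $\N^\infty$ of extended natural numbers. If $\infty\in C$, then $T_C=\N$.
\end{example}

Write $W^\bot_\Phi\subseteq\nu F_\bot$ for the path type of $\Phi$ over the signature of $F_\bot$.

\begin{theorem}[Duality]\label{thm:dual}
Let $F$ be polynomial and let $\Phi$ be prefix-independent.
\begin{enumerate}
\item The algebra $W_\Phi$ is the terminal $W^\bot_{\nPhi}$-initial algebra.
\item If $F_\bot=F$, then $W_{\nPhi}$ is the dual coalgebra of $W_\Phi$ in the sense of \cite[Def.~29]{NP23}. That is, measurings $D\times W_\Phi\to\mu F$ correspond naturally to coalgebra homomorphisms $D\to W_{\nPhi}$.
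\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $C=W^\bot_{\nPhi}$. It contains $\mu F_\bot$, so it is inhabited and $L(C)$ contains every word. It contains the comb of each path in $\nPhi$, so the paths of its trees are exactly the members of $\nPhi$. By prefix-independence, $\Phi_C=\Phi$. Proposition~\ref{prop:matching} gives $T_C\cong W_\Phi$.

(2) The structure maps of $W_\Phi$ and $\mu F$ are invertible, so a measuring $D\times W_\Phi\to\mu F$ is the same as a coalgebra homomorphism. It is therefore unique, and it exists exactly when $d\cdot t$ is well-founded for all $d\in D$ and $t\in W_\Phi$. The paths followed from $d$ are the paths of its image in $\nu F$, and $W_\Phi$ contains the comb of each path in $\Phi$. So by \eqref{eq:wf} the measuring exists exactly when $D\to\nu F$ factors through $W_{\nPhi}$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:main}
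Let $F$ be a polynomial functor on $\Set^I$, and let $A$ be an $F$-algebra with injective structure map. The following are equivalent.
\begin{enumerate}
\item $A\cong T_C$ for some inhabited control $C$ with polynomial target.
\item $A\cong T_C$ for some inhabited $F_\bot$-coalgebra $C$, regarded as a control by matching.
\item $A\cong W_\Phi$ for some prefix-independent set of paths $\Phi$.
\end{enumerate}
In case (1), the relation $\sim$ on $W_{\Phi_C}$ is equality.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dual} shows that (3) implies (2), and (2) is a special case of (1). Assume (1), and let $h\colon W_{\Phi_C}\to A$ be the surjective homomorphism of Theorem~\ref{thm:formula}. The structure map of $A$ is surjective by Corollary~\ref{cor:gfp}, hence bijective. So $h$ is also a homomorphism of coalgebras for the inverse structure maps. By terminality of $\nu F$, the inclusion $W_{\Phi_C}\subseteq\nu F$ factors through $h$. Thus $h$ is injective.
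\end{proof}

\begin{example}
The binary trees with finitely many distinct subtrees form a fixed point of $1+\id\times\id$. It contains the full binary tree but is not all of $\nu F$, so it is not a path type. Hence no choice of lax monoidal structure and coalgebra specifies it. (The empty coalgebra specifies the one-element algebra.)
\end{example}

\subsection{Nested types}

Assign to each edge a \emph{priority} $\rho(s,p)\in\{1,\dots,n\}$, and put
\[
Q(X_1,\dots,X_n)=\{\,s(x)\mid s\in S,\ x_p\in X_{\rho(s,p)}\text{ of the sort of }p\,\}.
\]
Every polynomial functor $(\Set^I)^n\to\Set^I$ has this form, and $FX=Q(X,\dots,X)$. Given $\theta_1,\dots,\theta_n\in\{\mu,\nu\}$, the associated \emph{nested type} is
\[
Z=\theta_nX_n.\,\cdots\,\theta_1X_1.\,Q(X_1,\dots,X_n).
\]
Unfolding the fixed points gives an isomorphism $FZ\cong Z$. Every type built from finite sums, finite products, $\mu$ and $\nu$ is a component of such a $Z$ \cite{San02}. The \emph{parity condition} of $Z$ is the set of paths for which the largest priority $k$ occurring infinitely often has $\theta_k=\nu$.

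\begin{lemma}[Cf.\ \cite{San02}; proof in Appendix~\ref{app:parity}]\label{lem:parity}
As an $F$-algebra, $Z$ is isomorphic to the path type of its parity condition.
\end{lemma}

Theorem~\ref{thm:dual} therefore controls $Z$ by another nested type. The following construction gives controls that involve no nesting.

\begin{construction}\label{con:automaton}
Let $M$ be a deterministic automaton on edges, that is, a set with a partial transition function $\delta(m,e)\in M$. The control $C_M$ has target $F_\bot$ and has the states $M+\N$ in each sort. The state $0\in\N$ outputs $\bot$. Every other state copies the input shape $s$ and passes a state to each position $p$. The state $j+1\in\N$ passes $j$. The state $m\in M$ passes $\delta(m,(s,p))$, or $0$ if this is undefined.

The followed paths are those on which $M$ has an infinite run. The tree $j\cdot t$ is $t$ truncated at depth $j$, so $\sim$ is equality. By Theorem~\ref{thm:formula}, $T_{C_M}$ is the path type of the set of paths on no tail of which $M$ has an infinite run.
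\end{construction}

\begin{theorem}\label{thm:nested}
Every nested type $Z=\theta_nX_n\cdots\theta_1X_1.Q$ is the terminal $C$-initial algebra for each of the following controls.
\begin{enumerate}
\item The dual type $\bar\theta_nX_n\cdots\bar\theta_1X_1.Q_\bot$ with matching, where $\bar\mu=\nu$, $\bar\nu=\mu$, and $Q_\bot$ has the shapes of $F_\bot$.
\item The control $C_M$ for an automaton on the set $M=\{k\mid\theta_k=\mu\}\times\N^\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ be the parity condition of $Z$. That of the dual type is $\nPhi$, so (1) follows from Lemma~\ref{lem:parity} and Theorem~\ref{thm:dual}.

For (2), write $m{:}w$ for the stream with head $m$ and tail $w$, and put
\[
\delta((k,m{:}w),e)=
\begin{cases}
(k,w)&\text{if }\rho(e)=k,\\
(k,(m-1){:}w)&\text{if }\rho(e)<k\text{ and }m>0,
\end{cases}
\]
leaving it undefined otherwise. Along an infinite run from $(k,w)$, all priorities are at most $k$. The priority $k$ occurs infinitely often, since the head decreases at every other edge. Conversely, any path with these two properties has an infinite run from $(k,w)$, where $w$ lists the lengths of the gaps before successive occurrences of $k$. So a path has a tail with an infinite run exactly when it lies in $\nPhi$. Now apply Construction~\ref{con:automaton} and Lemma~\ref{lem:parity}.
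\end{proof}

\begin{example}
The stream type $\nu X.(A\times X)$ is controlled by the list type $\mu X.(1+A\times X)$. The type $\nu X.\mu Y.(B\times X+Y^A)$ of stream processors is controlled by $\mu X.\nu Y.(1+B\times X+Y^A)$.
\end{example}

\subsection{The size of a control}

Suppose now that $F$ has finitely many sorts, shapes and positions, and a constant of each sort. The paths form a compact metrizable space, as a closed subspace of the space of all sequences of edges. Let $\kappa(A)$ be the least cardinality of an inhabited control $C$ with $T_C\cong A$ whose target is polynomial with finite sets of positions. The \emph{dominating number} $\mathfrak d$ is the least number of compact sets that cover $\N^\N$. It satisfies $\aleph_1\le\mathfrak d\le2^{\aleph_0}$ \cite{Bla10}.

\begin{theorem}[Proof in Appendix~\ref{app:size}]\label{thm:size}
Let $\Phi$ be a prefix-independent Borel set of paths. Then $\kappa(W_\Phi)$ is finite if $\Phi$ is empty, is $\aleph_0$ if $\Phi$ is a nonempty $G_\delta$ set, and is $\mathfrak d$ otherwise.
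\end{theorem}

\begin{corollary}[Proof in Appendix~\ref{app:buchi}]\label{cor:size}
Let $Z$ be a nested type over the signature of $F$. Then $\kappa(Z)$ is finite if and only if $Z\cong\mu F$. It is at most $\aleph_0$ if and only if $Z\cong\nu X_2.\mu X_1.Q'$ as $F$-algebras, where $Q'$ comes from some assignment of the priorities $1$ and $2$ to the same edges. In all other cases $\kappa(Z)=\mathfrak d$.
\end{corollary}

\begin{example}
In Section~\ref{sec:example}, $\kappa(\Fin)=\aleph_0$. The set of paths with finitely many $l$'s is countable and dense in $\{l,r\}^\N$, so it is not $G_\delta$. Hence $\kappa(\Wf)=\mathfrak d$.
\end{example}

\section{Conclusions \& Vista}

Terminal $C$-initial algebras exist under the same hypotheses as the enrichment of \cite{NP23}. For polynomial functors they are quotients of path types, and every path type occurs. One universal property thus covers W-types, their truncations, M-types and all nested types, and taking dual coalgebras exchanges induction with coinduction.

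Several questions remain. Theorem~\ref{thm:formula} computes $T_C$ even when its structure map is not injective, but in that case we have no intrinsic description of the algebras that occur. The proof of Theorem~\ref{thm:recognition} is intuitionistic, whereas the classification uses choice and excluded middle, so an implementation in a proof assistant would need a constructive substitute. Finally, the boundary in Corollary~\ref{cor:size} is the one observed for Agda's termination checker in \cite{AD10}, where types of the form $\nu X.\mu Y$ are directly definable and those of the form $\mu X.\nu Y$ are not. It would be interesting to know whether the streams of Theorem~\ref{thm:nested} give a practical way past it.

\begin{thebibliography}{99}

\bibitem{AMM20} J.~Ad\'amek, S.~Milius and L.~S. Moss. On well-founded and recursive coalgebras. In \emph{FoSSaCS}, 2020.

\bibitem{AR94} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally presentable and accessible categories}. Cambridge University Press, 1994.

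\bibitem{AD10} T.~Altenkirch and N.~A. Danielsson. Termination checking in the presence of nested inductive and coinductive types. In \emph{PAR}, 2010.

\bibitem{BDS16} D.~Baelde, A.~Doumane and A.~Saurin. Infinitary proof theory: the multiplicative additive case. In \emph{CSL}, 2016.

\bibitem{Bla10} A.~Blass. Combinatorial cardinal characteristics of the continuum. In \emph{Handbook of Set Theory}. Springer, 2010.

\bibitem{EJ21} T.~Ehrhard and F.~Jafarrahmani. Categorical models of linear logic with fixed points of formulas. In \emph{LICS}, 2021.

\bibitem{GHP09} N.~Ghani, P.~Hancock and D.~Pattinson. Representations of stream processors using nested fixed points. \emph{Log. Methods Comput. Sci.}, 5(3), 2009.

\bibitem{HWG15} R.~Hinze, N.~Wu and J.~Gibbons. Conjugate hylomorphisms. In \emph{POPL}, 2015.

\bibitem{Hyv19} P.~Hyvernat. Totality for mixed inductive and coinductive types. arXiv:1901.07820.

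\bibitem{KRU20} S.~Katsumata, E.~Rivas and T.~Uustalu. Interaction laws of monads and comonads. In \emph{LICS}, 2020.

\bibitem{Kec95} A.~S. Kechris. \emph{Classical descriptive set theory}. Springer, 1995.

\bibitem{KPB94} S.~C. Krishnan, A.~Puri and R.~K. Brayton. Deterministic $\omega$-automata vis-a-vis deterministic B\"uchi automata. In \emph{ISAAC}, 1994.

\bibitem{Lan69} L.~H. Landweber. Decision problems for $\omega$-automata. \emph{Math. Systems Theory}, 3:376--384, 1969.

\bibitem{MNP24} L.~Mulder, P.~R. North and M.~P\'eroux. Measuring data types. arXiv:2405.14678.

\bibitem{MNP25} L.~Mulder, P.~R. North and M.~P\'eroux. Functoriality of enriched data types. In \emph{MFPS}, 2025. arXiv:2505.06059.

\bibitem{NS23} N.~Niu and D.~I. Spivak. Polynomial functors: a mathematical theory of interaction. arXiv:2312.00990.

\bibitem{NP23} P.~R. North and M.~P\'eroux. Coinductive control of inductive data types. In \emph{CALCO}, LIPIcs 270, article 15, 2023. arXiv:2303.16793.

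\bibitem{San02} L.~Santocanale. $\mu$-bicomplete categories and parity games. \emph{RAIRO Theor. Inform. Appl.}, 36(2):195--227, 2002.

\bibitem{SMK25} E.~Schoen, J.~Master and C.~Kupke. Relative fixed points of functors. \emph{Fund. Inform.}, 194(2), 2025. arXiv:2310.03445.

\bibitem{Swe69} M.~E. Sweedler. \emph{Hopf algebras}. W.~A. Benjamin, 1969.

\bibitem{Tay99} P.~Taylor. \emph{Practical foundations of mathematics}. Cambridge University Press, 1999.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:conservative}}\label{app:conservative}

Index the four factors of $\Set\times\C^3$ by the subsets $\emptyset,h,f,hf$ of a two-element set $\{h,f\}$. Put
\[
(X\otimes Y)_u=\coprod_{u=v\sqcup w}X_v\otimes Y_w ,
\]
where tensoring with a set means taking a copower. This is a symmetric monoidal structure with unit $(1,0,0,0)$. It preserves colimits in each variable and the category is locally presentable, so it is closed.

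Write $F_\emptyset=\id$, $F_h=H$, $F_f=F$ and $F_{hf}=G$. On the summand indexed by $(v,w)$, define the lax structure of $\widetilde F$ as a composite
\[
F_vX_v\otimes F_wY_w\longrightarrow F_u(X_v\otimes Y_w)\longrightarrow F_u\big((X\otimes Y)_u\big).
\]
The second map comes from the coproduct inclusion. If $v$ or $w$ is empty, the first map is the canonical comparison from a copower of a value of $F_u$ to the value at the copower. It is $\lambda$ for $(v,w)=(h,f)$, and it is $\lambda$ conjugated by the symmetry for $(v,w)=(f,h)$. The unit map is the identity in degree $\emptyset$ and the unique map out of $0$ elsewhere.

The unit and symmetry axioms hold by construction. In each summand of a triple tensor product, at least one of the three indices is empty. After restricting to one element of the corresponding set, the associativity axiom becomes the naturality of $\lambda$ or of a comparison map.

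Let $\widetilde C=(\emptyset,C,0,0)$. An $\widetilde F$-algebra $A$ is a quadruple of unrelated algebras, and
\[
\widetilde C\otimes A=(\emptyset,\ C\otimes A_\emptyset,\ 0,\ C\otimes A_f).
\]
So the set of measurings from $A$ to $B$ is a product of two sets. One depends only on the algebras $A_\emptyset$ and $B_h$. The other is the set of measurings $C\otimes A_f\to B_{hf}$. Hence the category of $\widetilde C$-initial algebras is a product of four categories, the third of which is the category of $C$-initial algebras. It has a terminal object by Theorem~\ref{thm:exist}, and the third component of that object is $T_C$. \qed

\subsection{Proof of Theorem~\ref{thm:recognition}}\label{app:recognition}

Put $e=C\otimes\alpha$. Suppose that $A$ is $C$-initial, with measuring $\phi\colon C\otimes A\to\mu G$. Let $\Omega$ be the subobject classifier, and make $\mu G\times\Omega$ a $G$-algebra with structure map $\langle\iota\circ G\pi_1,\mathsf{true}\rangle$. For $\psi\colon C\otimes A\to\Omega$, the map $\langle\phi,\psi\rangle$ is a measuring exactly when $\psi\circ e=\mathsf{true}$. This holds both for the constant map $\mathsf{true}$ and for the characteristic map of the image of $e$. The two maps therefore agree, so $e$ is epic.

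Conversely, suppose that $e$ is epic and that $\phi\colon C\otimes A\to\mu G$ is a measuring. Composing with $\mu G\to B$ gives a measuring to any algebra $(B,\beta)$. Let $f$ and $g$ be two measurings to $B$, and let $E\subseteq C\otimes A$ be their equalizer. Let $U=\forall_\phi E$ be the largest subobject of $\mu G$ with $\phi^{-1}U\subseteq E$.

The functor $G$ preserves monomorphisms, so $V=\iota(GU)$ is a subobject of $\mu G$. Since $\phi\circ e=\iota\circ G\phi\circ\gamma_A$, the map $\iota$ is invertible, and $G$ preserves inverse images, we have
\[
e^{-1}\phi^{-1}V=\gamma_A^{-1}(G\phi)^{-1}(GU)=\gamma_A^{-1}\big(G(\phi^{-1}U)\big).
\]
The maps $Gf$ and $Gg$ agree on $G(\phi^{-1}U)$. Hence $f\circ e=\beta\circ Gf\circ\gamma_A$ and $g\circ e=\beta\circ Gg\circ\gamma_A$ agree on $e^{-1}\phi^{-1}V$. Epimorphisms are stable under pullback, so $f$ and $g$ agree on $\phi^{-1}V$. This says that $V\subseteq U$, so $U$ is a subalgebra of the initial algebra. Therefore $U=\mu G$ and $f=g$. \qed

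\subsection{Proof of Lemma~\ref{lem:parity}}\label{app:parity}

Let $\Phi$ be the parity condition. For $0\le k\le n$, a \emph{$k$-tree} is a tree in which each edge of priority at most $k$ leads to a node carrying a shape, while each edge of priority $j>k$ leads to a leaf labelled by an element of $X_j$ of the appropriate sort. Let $Z_k(X_{k+1},\dots,X_n)$ be the set of $k$-trees whose paths all lie in $\Phi$. Then $Z_0=Q$ and $Z_n=W_\Phi$. We show that $Z_k\cong\theta_kX_k.Z_{k-1}$, naturally in the remaining variables.

The functor $Z_{k-1}$ is polynomial in $X_k$. Its shapes, which we call \emph{blocks}, are its elements with the labels from $X_k$ erased, and the positions of a block are the erased leaves. So $\nu X_k.Z_{k-1}$ consists of all trees of blocks. Grafting the blocks together, and cutting at the edges of priority $k$, are mutually inverse operations. By prefix-independence, they identify trees of blocks with those $k$-trees in which every path with finitely many edges of priority $k$ lies in $\Phi$. The paths with infinitely many such edges correspond to the infinite paths of blocks.

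If $\theta_k=\nu$, all paths of this second kind lie in $\Phi$, so $Z_k$ is the set of all trees of blocks. If $\theta_k=\mu$, none of them does, so $Z_k$ is the set of well-founded trees of blocks, which is $\mu X_k.Z_{k-1}$. In both cases the fixed-point isomorphism is grafting. Hence the induced isomorphism $FZ\cong Z$ attaches a root to a family of trees, as the structure map of $W_\Phi$ does. \qed

\subsection{Proof of Theorem~\ref{thm:size}}\label{app:size}

Let $C$ be a control as in the definition of $\kappa$, with $T_C\cong W_\Phi$. By Theorem~\ref{thm:main}, $\sim$ is equality and $W_{\Phi_C}\cong W_\Phi$. This is also an isomorphism of subcoalgebras of $\nu F$, so it is an equality. Testing on combs gives $\Phi_C=\Phi$.

\emph{Finite controls.} If $\Phi=\emptyset$, the terminal object with $G=F$ and $\gamma=\id$ is a finite control specifying $\mu F=W_\emptyset$. Conversely, suppose that $C$ is finite, and let $e_0e_1\dots$ be a path with $e_j=(s_j,p_j)$. For each $m$, consider the two finite combs along $e_0\dots e_{m-1}$ that end in $\bot$ and in $s_m(\bot,\dots,\bot)$. They are distinct elements of $W_\Phi$, so $c\cdot t\ne c\cdot t'$ for some state $c$, where $t,t'$ are these combs.

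If $m>0$, then $t$ and $t'$ have the same root and differ only in the child at $p_0$. By \eqref{eq:action} there is a transition $c\xrightarrow{e_0}c'$ such that $c'$ distinguishes those two children. Repeating this, we obtain a run along $e_0\dots e_{m-1}$. As $C$ is finite, K\H onig's lemma gives an infinite run. So every path is followed, and $\Phi=\emptyset$.

\emph{Reduction to compact covers.} Assume $\Phi\neq\emptyset$, and let $\tau$ be the least number of compact sets with union $\nPhi$. We claim that $\kappa(W_\Phi)=\tau+\aleph_0$.

For the lower bound, let $K_c$ be the set of paths followed from $c\in C$. The target has finite sets of positions, so each state has finitely many successors along each edge. By K\H onig's lemma, $K_c$ is closed. The set $\nPhi$ is the union of the compact sets of paths of the form $w\pi$ with $\pi\in K_c$, one for each state $c$ and finite sequence of edges $w$. Since $C$ is infinite, $\tau+\aleph_0\le|C|$.

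For the upper bound, write $\nPhi=\bigcup_{j<\tau}K_j$ with each $K_j$ compact, and put $w^{-1}K=\{\pi\mid w\pi\in K\}$. Let $M$ consist of the nonempty sets $w^{-1}K_j$, and let $\delta(K,e)=e^{-1}K$ when this is nonempty. Each $K\in M$ is closed, so the paths with an infinite run from $K$ are exactly the members of $K$. By prefix-independence, the union of the members of $M$ is $\nPhi$. Construction~\ref{con:automaton} now gives a control of size at most $\tau+\aleph_0$, with target $F$, that specifies $W_\Phi$.

\emph{Computing $\tau$.} If $\Phi$ is $G_\delta$, then $\nPhi$ is a countable union of compact sets, so $\tau\le\aleph_0$. Otherwise $\nPhi$ is a Borel set that is not $F_\sigma$. Every nonempty Borel subset of a Polish space is a continuous image of $\N^\N$ \cite[13.7]{Kec95}, so $\tau\le\mathfrak d$. By Hurewicz's theorem \cite[21.18]{Kec95}, an analytic subset of a Polish space that is not $F_\sigma$ has a relatively closed subset homeomorphic to $\N^\N$. Intersecting a compact cover of $\nPhi$ with this subset gives $\tau\ge\mathfrak d$. \qed

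\subsection{Proof of Corollary~\ref{cor:size}}\label{app:buchi}

The parity condition $\Phi$ of $Z$ is Borel, and, as in Appendix~\ref{app:size}, it is determined by the algebra $W_\Phi$. By Lemma~\ref{lem:parity} and Theorem~\ref{thm:size}, it suffices to show that $\Phi$ is $G_\delta$ if and only if it is the set of paths that visit some fixed set $B$ of edges infinitely often. One then gives priority $2$ to the edges in $B$ and priority $1$ to the others. This fact is classical \cite{Lan69,KPB94}, and we recall the argument. Sets of the stated form are clearly $G_\delta$, so assume that $\Phi$ is $G_\delta$.

Regard an edge $(s,p)$ as going from the sort of $s$ to the sort of $p$. A \emph{loop} is the set of edges of a nonempty closed walk. The edges that occur infinitely often in a path form a loop. Call a loop \emph{accepting} if its largest priority $k$ has $\theta_k=\nu$, and \emph{rejecting} otherwise. Let $B$ be the set of edges that lie on no rejecting loop. A path that visits $B$ infinitely often lies in $\Phi$. It remains to show that every accepting loop meets $B$.

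Suppose that an accepting loop $U$ misses $B$. An edge of largest priority in $U$ lies on a rejecting loop $V$. Then $U\cup V$ is a loop with the same largest priority as $V$, so it is rejecting. Consider the nonempty compact space of paths that use only edges of $U\cup V$. The paths that visit each of these edges infinitely often form a dense $G_\delta$ subset disjoint from $\Phi$. The paths in $\Phi$ also form a dense $G_\delta$ subset, because any finite walk can be continued so as to circle $U$ forever. This contradicts the Baire category theorem. \qed

\end{document}
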